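# F-signature of quotients by infinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a degree formula for the F-signature of log Fano cones under multivalued maps with compact, possibly infinite, holonomy. The formula holds in every dimension, up to an error $O(1/p)$. As a consequence, the limit F-signature of a flat Kähler cone exists and equals its volume density. This extends the value $1/|G|$ for quotient singularities. For the Lauricella arrangements with weights in $\frac1p\mathbb Z$ we compute the whole F-signature function.

## 1. Introduction

Let $(R,\mathfrak m,\Bbbk)$ be a normal local domain of dimension $d$ and characteristic $p>0$, with perfect residue field, and let $B$ be an effective $\mathbb Q$-divisor on $\operatorname{Spec}R$. For $q=p^e$, the *F-signature function* $FS(e)$ counts the free summands of $R^{1/q}$ whose projections are compatible with $B$. The limit $\mathrm s(R,B)=\lim_e FS(e)/q^d$ is the *F-signature* [BST].

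For a tame quotient singularity $\Bbbk[[x_1,\dots,x_d]]^G$ with $G$ small, Caminata and De Stefani [CD] proved that $FS(e)$ is a quasi-polynomial in $q$, and they expressed its coefficients in terms of $G$. The leading coefficient is $1/|G|$ [WY]. This number does not depend on $p$, and it has a meaning in characteristic zero. It is the *volume density* $\theta=\widehat{\operatorname{vol}}/d^d$, where $\widehat{\operatorname{vol}}$ is the normalized volume [LLX].

Two open problems ask how much of this holds for an arbitrary complex klt singularity. The first is whether the F-signatures of its reductions converge as $p\to\infty$. The second is Zhuang's conjecture that their lower limit is at least $\theta$ [Zh, Conjecture 6.15]. Following work of Liu and Pande [LP], the lower limit was recently shown to be positive [AA, LuP], and Trung and Truong proved that it is at least $\theta/d!$ [TT, Corollary B]. The limit has been computed for some special classes, such as diagonal hypersurfaces [CSTZ, CR] and Grassmannians of two-planes [Ly].

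The equality $\mathrm s=\theta$ for quotient singularities is explained by the transformation rule for finite crepant covers [CRST]. That rule uses the finiteness of the cover in an essential way. In this article we show that, as $p\to\infty$, finiteness can be replaced by compactness of the holonomy.

Let $(X,\Delta)$ be a complex log Fano pair of dimension $n\geq1$, and set $d=n+1$ and $N=-(K_X+\Delta)$. Choose $r$ such that $L=rN$ is an ample Cartier divisor, and let $(R,B)$ be the cone over $(X,\Delta)$ with respect to $L$. For a reduction at a closed point $\mathfrak p$ of a model, put
$$\sigma_{\mathfrak p}(X,\Delta)=\frac{r\cdot \mathrm s(R_{\mathfrak p},B_{\mathfrak p})}{N^n}.$$
This number does not depend on $r$, and it equals $d^{-d}$ for $\mathbb P^n$.

A *twisted cover* of $(X_0,\Delta_0)$ by $(X,\Delta)$ is defined in Definition 4.1. The case to keep in mind is a multivalued map from $X$ to $X_0$ that pulls $K_{X_0}+\Delta_0$ back to $K_X+\Delta$, with holonomy in a compact group of automorphisms. Such a map has no degree in the usual sense, and the ratio of anticanonical volumes takes its place.

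**Theorem A** (see Theorem 4.5). *Let $(X,\Delta)$ be a twisted cover of $(X_0,\Delta_0)$. There are a model and a constant $C$ such that, at every closed point $\mathfrak p$ of residue characteristic $p$,*
$$\left|\sigma_{\mathfrak p}(X,\Delta)-\sigma_{\mathfrak p}(X_0,\Delta_0)\right|\leq \frac Cp .$$

In particular, the limit F-signature exists for one cone if and only if it exists for the other. If $(X_0,\Delta_0)$ is K-semistable, Zhuang's inequality for its cone implies the inequality for the cone over $(X,\Delta)$.

The main case is $X_0=\mathbb P^n$. We call a cone *flat* if, away from a divisor, it has Euclidean coordinates that are well defined up to unitary transformations (Definition 5.1). When the group of these transformations is finite, the coordinates become single-valued on a finite cover, as for quotient singularities. In general the group is infinite.

**Theorem B** (see Theorem 5.3). *For a flat cone of any dimension, $\mathrm s(R_{\mathfrak p},B_{\mathfrak p})=\theta+O(1/p)$. Thus the limit F-signature exists, and Zhuang's conjecture holds with equality.*

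The Lauricella hypergeometric functions give flat cones in all dimensions. For these we obtain an exact formula.

**Theorem C** (see Proposition 6.3). *Let $m_0,\dots,m_d$ be positive integers with sum $M<p$, and set $z_0=0$. The F-signature function of the pair $\big(\Bbbk[[z_1,\dots,z_d]],\ \sum_{i<j}\frac{m_i+m_j}{p}\operatorname{div}(z_i-z_j)\big)$ is*
$$FS(e)=\Big(1-\frac Mp\Big)^d q^{d}\qquad\text{for all } e\geq1 .$$

These results settle neither of the two problems for arbitrary klt singularities. The hypothesis on the holonomy in Theorem A cannot be dropped (Example 6.5).

Theorem A is an analogue of Hirzebruch's proportionality principle. To prove it, we express $\sigma_{\mathfrak p}$ as an invariant of a single class in top cohomology. This invariant does not change under generically finite covers, inseparable ones included. After a Frobenius pullback, the line bundle carrying the class has grown by a factor $p$, while the bundle recording the holonomy stays in a bounded family. We can therefore replace the multivalued map by a morphism, at a relative cost $O(1/p)$. The boundedness comes from work of Langer [La]. The idea that the instability of Frobenius pullbacks is negligible for large $p$ was used for Hilbert–Kunz multiplicities of curves by Trivedi [Tr].

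Section 2 contains background material. In Section 3 we introduce the Frobenius rank of a cohomology class. We prove Theorem A in Section 4 and Theorem B in Section 5. Section 6 is devoted to examples and to Theorem C.

## 2. Background

Varieties are integral and defined over an algebraically closed field. A *log Fano pair* over $\mathbb C$ is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\mathbb Q$-divisor, such that $N=-(K_X+\Delta)$ is ample. A *model* is a spreading out over $S=\operatorname{Spec}A$, where $A\subseteq\mathbb C$ is a finitely generated ring. We enlarge $A$ whenever needed. A subscript $\mathfrak p$ denotes the geometric fibre over a closed point.

### 2.1. The F-signature function of a cone

Let $(X,\Delta)$ be a reduction of a log Fano pair. Let $R=\bigoplus_j H^0(X,jL)$ with $L=rN$, and let $B$ be the cone over $\Delta$. Define
$$I_e=\{f\in R:\ \varphi(F^e_*f)\in\mathfrak m\ \text{ for all }\varphi\in\operatorname{Hom}_R(F^e_*R(\lceil (q-1)B\rceil),R)\}.$$
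Then $FS(e)=\ell(R/I_e)$, and $FS(e)/q^d$ converges [BST].

The ideal $I_e$ is homogeneous. In degree $j$ it is tested by the maps $F^e_*\mathcal O_X(jL+\lceil(q-1)\Delta\rceil)\to\mathcal O_X$. By duality, these maps correspond to the sections of $\lfloor(q-1)N\rfloor-jL$. Hence $FS(e)$ is the sum over $j\geq0$ of the ranks of the pairings
$$H^0(jL)\times H^0(\lfloor (q-1)N\rfloor-jL)\longrightarrow H^0((1-q)K_X)\longrightarrow\Bbbk .\tag{2.1}$$
The last map is the trace of Frobenius. It is Serre dual to the Frobenius map $H^n(X,\omega_X)\to H^n(X,\mathcal O_X(qK_X))$.

### 2.2. Adapted morphisms

Let $f:Z\to X$ be a morphism from a normal variety whose generic point maps to the smooth locus of $X\smallsetminus\operatorname{Supp}\Delta$. Consider the rational sections of $f^*\omega_X$ whose $r$-th power is a regular section of $f^*\mathcal O_X(-L)$. We call $f$ *adapted* if they form a line bundle whose $r$-th power is $f^*\mathcal O_X(-L)$. We denote the dual line bundle by $\mathcal L_f$.

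If $f$ is dominant, this means that $f^*N$ is Cartier, and $\mathcal L_f=\mathcal O_Z(f^*N)$. Any $f$ as above becomes adapted on a finite cover of $Z$, obtained by extracting roots of local equations. Since $\Delta\geq0$, there is a natural map $f^*\omega_X\to\mathcal L_f^{-1}$.

The same definitions apply to a section of a fibre bundle with fibre $(X,\Delta)$, using the relative canonical sheaf.

### 2.3. Numerically flat bundles

A vector bundle on a complex projective manifold is *numerically flat* if it and its dual are nef. Such a bundle is slope semistable, and its rational Chern classes vanish [DPS]. A principal bundle under a linear algebraic group is *numerically flat* if all its associated vector bundles are. For example, this holds for a flat principal bundle with relatively compact holonomy.

**Lemma 2.1.** *Let $\mathcal V$ be a numerically flat vector bundle on a complex projective manifold $Z$. On a suitable model, the Frobenius pullbacks $F^*\mathcal V_{\mathfrak p}$ form a bounded family.*

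*Proof.* Let $w$ be the rank of $\mathcal V$, and let $H$ be a very ample divisor such that $T_Z(H)$ is globally generated. We may assume that this holds on all fibres, and that each $\mathcal V_{\mathfrak p}$ is semistable. By [La, Corollary 2.5],
$$\mu_{\max}(F^*\mathcal V_{\mathfrak p})\leq \frac{p\,(w-1)}{p-1}H^n\leq 2(w-1)H^n .$$
Frobenius multiplies $\operatorname{ch}_i$ by $p^i$, and intersection numbers are constant in the model. By Riemann–Roch, $F^*\mathcal V_{\mathfrak p}$ has the Hilbert polynomial of $\mathcal O^{w}$. Torsion-free sheaves on the fibres with fixed Hilbert polynomial and bounded $\mu_{\max}$ form a bounded family, also in mixed characteristic [La, Theorem 4.2]. ∎

## 3. Frobenius rank of a cohomology class

### 3.1. Definition and basic properties

In this subsection $\Bbbk$ has characteristic $p$, and constants in $O(\cdot)$ may depend on everything except $e$ and $m$. Let $Z$ be a normal projective variety of dimension $n$, and let $N$ be a nef and big $\mathbb Q$-Cartier $\mathbb Q$-divisor on $Z$. We use two facts repeatedly.

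(a) Restricting a bilinear pairing to subspaces lowers its rank by at most the sum of their codimensions.

(b) For a fixed Weil divisor $D$ and $0\leq m\leq q$, we have $h^0(D+\lfloor mN\rfloor)=N^nm^n/n!+O(q^{n-1})$. The same holds with $\lceil mN\rceil$.

Fact (b) is asymptotic Riemann–Roch for nef divisors, applied on each residue class of $m$. See [Laz, Corollary 1.4.41], whose proof uses Fujita's vanishing theorem and works in every characteristic.

Let $\eta\in H^n(Z,\mathcal O_Z(\lfloor -N\rfloor))$. Its image $\eta^q\in H^n(Z,\mathcal O_Z(\lfloor-qN\rfloor))$ under Frobenius is, by Serre duality, a linear form on $H^0(K_Z+\lceil qN\rceil)$.

**Definition 3.1.** For $0\leq m\leq q$, let $\rho_e(\eta,m)$ be the rank of the pairing
$$H^0(\lfloor mN\rfloor)\times H^0(K_Z+\lceil (q-m)N\rceil)\longrightarrow\Bbbk,\qquad (f,g)\longmapsto\langle\eta^q,fg\rangle .$$
The $e$-th *Frobenius rank* of $\eta$ is
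$$\lambda_e(\eta)=\frac1{q^d\,N^n}\sum_{m=0}^q\rho_e(\eta,m).$$

By (b), we have $0\leq\lambda_e(\eta)\leq 1/d!+o(1)$. Multiplying $\eta$ by a nonzero scalar does not change $\lambda_e(\eta)$.

For a log Fano pair we have $\lfloor-N\rfloor=K_X$, so the definition applies to a generator of $H^n(X,\omega_X)$.

**Proposition 3.2.** *Let $(X,\Delta)$ be a reduction of a log Fano pair, and let $\eta$ generate $H^n(X,\omega_X)$. Then $\lim_e\lambda_e(\eta)=r\cdot\mathrm s(R,B)/N^n$.*

*Proof.* Suppose that $0\neq h\in H^0(\lfloor cN\rfloor)$ and $m+c\leq q$. Consider the pairing $\langle\eta^q,hfg\rangle$ on
$$H^0(\lfloor mN\rfloor)\times H^0(K_X+\lceil(q-m-c)N\rceil).$$
It is a restriction of the pairing for $m$, and also of the pairing for $m+c$. By (a) and (b),
$$\rho_e(\eta,m+c)=\rho_e(\eta,m)+O(q^{n-1}).$$
Such a section $h$ exists for all large $c$, and the ranks are bounded when $q-m$ is bounded. Using $c$ and $c+1$, we get $\rho_e(\eta,m+1)=\rho_e(\eta,m)+O(q^{n-1})$. Therefore
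$$\sum_m\rho_e(\eta,m)=r\sum_{0\leq j\leq q/r}\rho_e(\eta,jr)+O(q^n).$$

Now $K_X+\lceil qN\rceil=(1-q)K_X-\lfloor q\Delta\rfloor$, and $0\leq\lceil(q-1)\Delta\rceil-\lfloor q\Delta\rfloor\leq\lceil\Delta\rceil$. So (2.1) is the restriction of the pairing for $m=jr$ to a subspace of codimension $O(q^{n-1})$. We conclude that $\sum_m\rho_e(\eta,m)=r\,FS(e)+O(q^n)$. ∎

**Lemma 3.3.** *Let $f:Z'\to Z$ be a surjective, generically finite morphism of normal projective varieties, not necessarily separable. Then $\lambda_e(f^*\eta)-\lambda_e(\eta)\to0$.*

*Proof.* Let $\delta=\deg f$, and let $\operatorname{Tr}:f_*\omega_{Z'}\to\omega_Z$ be the trace. It is dual to pullback, so $\langle (f^*\eta)^q,\vartheta\rangle=\langle\eta^q,\operatorname{Tr}\vartheta\rangle$.

Let $\varpi$ be the rational form defining $K_Z$, and let $a_1,\dots,a_\delta$ be a basis of $\Bbbk(Z')$ over $\Bbbk(Z)$. By duality at the generic point, there are rational sections $\vartheta_1,\dots,\vartheta_\delta$ of $\omega_{Z'}$ such that $\operatorname{Tr}(a_i\vartheta_j)$ equals $\varpi$ for $i=j$ and is zero otherwise. Choose an effective Cartier divisor $D$ on $Z$ such that, for all $m$,
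$$\bigoplus_i a_iH^0(\lfloor mN\rfloor-D)\subseteq H^0(\lfloor mf^*N\rfloor),$$
$$\bigoplus_j\vartheta_jH^0(K_Z+\lceil mN\rceil-D)\subseteq H^0(K_{Z'}+\lceil mf^*N\rceil).$$
This is possible because the corresponding inclusions of sheaves depend only on $m$ modulo the Cartier index of $N$.

Since $(f^*N)^n=\delta N^n$, these subspaces have codimension $O(q^{n-1})$. On them, the pairing of $f^*\eta$ is the direct sum of $\delta$ copies of the pairing of $\eta$, restricted to subspaces of codimension $O(q^{n-1})$. Hence $\rho_e(f^*\eta,m)=\delta\rho_e(\eta,m)+O(q^{n-1})$. ∎

**Lemma 3.4.** *Let $\mathcal M$ and $\mathcal N$ be nef and big line bundles on $Z$, and let $u$ be a nonzero section of $\mathcal M\otimes\mathcal N^{-1}$. For $\eta\in H^n(Z,\mathcal M^{-1})$, the class $u\eta\in H^n(Z,\mathcal N^{-1})$ satisfies*
$$\limsup_e|\lambda_e(\eta)-\lambda_e(u\eta)|\leq 1-\frac{(\mathcal N^n)}{(\mathcal M^n)} .$$

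*Proof.* Let $\kappa=(\mathcal N^n)/(\mathcal M^n)$. Then $\kappa\leq1$ by (b). The pairing of $u\eta$ is the restriction of the pairing of $\eta$ to
$$u^mH^0(\mathcal N^m)\times u^{q-m}H^0(\omega_Z\otimes\mathcal N^{q-m}).$$
Applying (a) and (b) and summing over $m$, we obtain
$$0\leq\lambda_e(\eta)-\kappa\lambda_e(u\eta)\leq\frac{2(1-\kappa)}{d!}+o(1).$$
The claim follows, since $0\leq\lambda_e(u\eta)\leq1/d!+o(1)$ and $d\geq2$. ∎

### 3.2. Koszul classes

In this subsection the characteristic is arbitrary. Let $\varepsilon:\mathcal U\to\mathcal O_Z$ be a surjection from a vector bundle, and let $\partial$ be the differential of its Koszul complex. This complex is exact and locally split. The sequence
$$0\to\partial(\Lambda^{d}\mathcal U)\to\Lambda^n\mathcal U\to\cdots\to\mathcal U\to\mathcal O_Z\to0$$
defines a class in $H^n(Z,\partial(\Lambda^d\mathcal U))$. A map $J:\Lambda^d\mathcal U\to\mathcal F$ with $J\partial=0$ factors through $\partial(\Lambda^d\mathcal U)$, so it gives a class $[\varepsilon,J]\in H^n(Z,\mathcal F)$. This construction commutes with pullback.

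**Lemma 3.5.** *Let $(\mathcal U,\varepsilon,J)$ be as above, with $\mathcal F$ torsion-free, and let $\varepsilon_0:\mathcal U_0\to\mathcal O_Z$ be another surjection from a vector bundle. Let $a$ be a nonzero section of a line bundle $\mathcal A$. If $\gamma:\mathcal U_0\to\mathcal U\otimes\mathcal A$ satisfies $\varepsilon\gamma=a\varepsilon_0$, then*
$$[\varepsilon_0,\,J\circ\Lambda^d\gamma]=a^d\,[\varepsilon,J]\quad\text{in }H^n(Z,\mathcal F\otimes\mathcal A^d).$$

*Proof.* We have $\partial\circ\Lambda^i\gamma=a\,\Lambda^{i-1}\gamma\circ\partial$ for all $i$. For $i=d+1$, this shows that $J\circ\Lambda^d\gamma\circ\partial=0$. For $0\leq i\leq d$, the maps
$$a^{d-i}\Lambda^i\gamma:\Lambda^i\mathcal U_0\to\Lambda^i\mathcal U\otimes\mathcal A^d$$
commute with the differentials. They give a morphism between the two extensions, which is multiplication by $a^d$ on $\mathcal O_Z$. ∎

Let $(X,\Delta)$ be a complex log Fano pair, with $L$ very ample, and put $W=H^0(X,L)$. Let $\varepsilon_X:W\otimes L^{-1}\to\mathcal O_X$ be the evaluation. In a local trivialization of $L$ on the smooth locus, set
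$$J_X(w_0\wedge\dots\wedge w_n)=\sum_{i=0}^n(-1)^iw_i\,dw_0\wedge\dots\wedge\widehat{dw_i}\wedge\dots\wedge dw_n .$$
This formula defines a map $J_X:\Lambda^d(W\otimes L^{-1})\to\omega_X$, which extends over $X$ because $\omega_X$ is reflexive. It satisfies $J_X\partial=0$, and it commutes with the automorphisms of $(X,\Delta)$.

**Lemma 3.6.** *The class $\eta_X=[\varepsilon_X,J_X]$ generates $H^n(X,\omega_X)$.*

*Proof.* Choose $d$ sections of $L$ without common zeros. They define a finite map $X\to\mathbb P^n$. By Lemma 3.5 with $a=1$, the class $\eta_X$ is the pullback, as a class of $n$-forms, of the Koszul generator of $H^n(\mathbb P^n,\omega_{\mathbb P^n})$. Its trace is that generator multiplied by the degree, so it is nonzero. ∎

## 4. F-signature of twisted covers

Let $(X,\Delta)$ and $(X_0,\Delta_0)$ be complex log Fano pairs of dimension $n$.

**Definition 4.1.** We say that $(X,\Delta)$ is a *twisted cover* of $(X_0,\Delta_0)$ if the following data exist.

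1. A projective manifold $Z$ with a faithful action of a finite group $\Gamma$, and a $\Gamma$-invariant adapted morphism $\pi:Z\to X$ such that $\mathbb C(Z)^\Gamma=\mathbb C(X)$.
2. A linear algebraic group $G$ acting on $(X_0,\Delta_0)$, and a $\Gamma$-equivariant numerically flat principal $G$-bundle $P$ on $Z$.
3. A $\Gamma$-equivariant adapted section $\phi$ of $P\times^GX_0\to Z$.
4. A $\Gamma$-equivariant isomorphism $\mathcal L_\phi\cong\mathcal L_\pi$.

When $P$ is flat, $\phi$ is a multivalued map from $X$ to $X_0$, and $Z$ is a cover on which its local monodromy disappears. If this map is crepant, its Jacobian provides the isomorphism in (4).

We fix such data and write $\mathcal L$ for $\mathcal L_\pi\cong\mathcal L_\phi$. It is nef and big. Choose $r$ such that both $-r(K_X+\Delta)$ and $L_0=-r(K_{X_0}+\Delta_0)$ are very ample, and put $W=H^0(X_0,L_0)$. Replacing $G$ by its image, we assume that $G\subseteq\mathrm{Gl}(W)$. Let $\mathcal V=P\times^GW$.

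The maps $\varepsilon_{X_0}$ and $J_{X_0}$ are $G$-equivariant, so they induce maps on $P\times^GX_0$. Pulling them back by $\phi$, we obtain
$$\varepsilon:\mathcal V\otimes\mathcal L^{-r}\twoheadrightarrow\mathcal O_Z,\qquad J:\Lambda^d(\mathcal V\otimes\mathcal L^{-r})\to\mathcal L^{-1}.$$
Let $\eta_\phi=[\varepsilon,J]\in H^n(Z,\mathcal L^{-1})$.

**Lemma 4.2.** *The class $\eta_\phi$ is a scalar multiple of $\pi^*\eta_X$.*

*Proof.* Both classes are $\Gamma$-invariant. The class $\pi^*\eta_X$ is nonzero, because its image in $H^n(Z,\omega_Z)$ has trace $\deg(\pi)\,\eta_X$. It is therefore enough to show that the invariant part of the dual space $H^0(Z,\omega_Z\otimes\mathcal L)$ has dimension at most one.

An invariant section is a function $f\in\mathbb C(X)$ such that
$$\operatorname{div}(\pi^*f)+K_Z-\pi^*(K_X+\Delta)\geq0 .$$
Let $D$ be a prime divisor of $X$, with coefficient $\delta\geq0$ in $\Delta$. Take a prime divisor of $Z$ dominating $D$, with ramification index $\nu$. Along it, the inequality reads $\nu\operatorname{ord}_Df+\nu(1-\delta)-1\geq0$. This forces $\operatorname{ord}_Df\geq0$. Thus $f$ has no poles, and it is constant. ∎

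We now spread out all the data over $S$. Let $\mathfrak p:A\to\Bbbk$ be a geometric closed point, and let $\mathfrak p'$ be its composition with the inverse of Frobenius on $\Bbbk$. The schemes $Z_{\mathfrak p'}$ and $Z_{\mathfrak p}$ are isomorphic, and under this identification the absolute Frobenius becomes a $\Bbbk$-morphism $F:Z_{\mathfrak p'}\to Z_{\mathfrak p}$. We have $F^*\mathcal L_{\mathfrak p}=\mathcal L_{\mathfrak p'}^{p}$, and $F^*P_{\mathfrak p}$ is a principal $G_{\mathfrak p}$-bundle on $Z_{\mathfrak p'}$.

The next lemma trivializes this bundle with poles that do not grow with $p$.

**Lemma 4.3.** *There is an integer $c>0$ with the following property. For every $\mathfrak p$ there are a finite surjection $Z'\to Z_{\mathfrak p'}$ from a normal variety, a rational section $g$ of the pullback of $F^*P_{\mathfrak p}$ to $Z'$, and a nonzero section $h$ of the pullback of $\mathcal L_{\mathfrak p'}^c$, such that $hg$ and $hg^{-1}$ are regular. Here $g$ is viewed as a rational isomorphism from $W_{\mathfrak p}\otimes\mathcal O_{Z'}$ to the pullback of $F^*\mathcal V_{\mathfrak p}$.*

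*Proof.* Fix an ample line bundle $H$ on $Z$. Since $\mathcal L$ is big, there is a nonzero map from $H$ to a power of $\mathcal L$, and we include it in the model. It is then enough to prove the lemma with $H$ in place of $\mathcal L$.

We first show that the bundles $F^*P_{\mathfrak p}$ lie in a family of finite type. By Chevalley's theorem, $G$ is the stabilizer of a line in a representation $E$ of $\mathrm{Gl}(W)$, and $\mathrm{Gl}(W)/G$ is locally closed in the space of lines in $E$. We include this in the model. A principal $G$-bundle is then a vector bundle $\mathcal V'$ together with a section of $\operatorname{Isom}(W,\mathcal V')/G$. Such a section is determined by a line subbundle of $E(\mathcal V')$.

For $F^*P_{\mathfrak p}$, the vector bundle ranges over a bounded family, by Lemma 2.1. The line subbundle is numerically trivial, because $P$ is numerically flat. So the graph of the section has a fixed Hilbert polynomial. By the theory of Hilbert schemes, there are a scheme $T$ of finite type over $S\times S$ and a principal bundle $\mathcal P$ on $Z_T$ having every $F^*P_{\mathfrak p}$ as a geometric fibre. The first factor of $S\times S$ specifies $Z$, and the second specifies $G$.

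We prove the assertion for all geometric fibres of $\mathcal P$, by Noetherian induction on $T$. We may assume that $T$ is integral, with generic point $\xi$. The bundle $\mathcal P$ has a section $g$ over a finite extension of the function field of $Z_\xi$. Let $Z'_\xi$ be the normalization of $Z_\xi$ in this extension. For some $c$, there is a nonzero $h\in H^0(Z_\xi,H^c)$ such that $g$ is defined where $h\neq0$, and such that $hg$ and $hg^{-1}$ are regular on $Z'_\xi$.

These data spread out over a dense open subset of $T$, where $h$ is nonzero on each fibre. On a geometric fibre, we take for $Z'$ the normalization of a component that dominates. ∎

**Proposition 4.4.** *There is a constant $C$ such that, for every $\mathfrak p$,*
$$\limsup_e\big|\lambda_e(\eta_{\phi,\mathfrak p})-\sigma_{\mathfrak p}(X_0,\Delta_0)\big|\leq\frac Cp .$$

*Proof.* Take $c,Z',g,h$ as in Lemma 4.3. Both terms are asymptotically between $0$ and $1$, so we may assume that $p>2dc$. We drop the subscripts $\mathfrak p$ and $\mathfrak p'$.

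The trivialization $g$ turns the pullback of $\phi$ into a rational map $\psi:Z'\dashrightarrow X_0$. We replace $Z'$ by a normal, generically finite cover on which $\psi$ is an adapted morphism. The line bundle $\mathcal M=\mathcal L_\psi$ is nef.

From now on, $\mathcal L$ denotes the pullback of $\mathcal L_{\mathfrak p'}$ to $Z'$. Pulling back along $Z'\to Z_{\mathfrak p'}\to Z_{\mathfrak p}$ gives a bundle $\mathcal V'$ and maps
$$\varepsilon':\mathcal V'\otimes\mathcal L^{-pr}\twoheadrightarrow\mathcal O,\qquad J':\Lambda^d(\mathcal V'\otimes\mathcal L^{-pr})\to\mathcal L^{-p}.$$
Their class $\eta'=[\varepsilon',J']$ is the pullback of $\eta_\phi$. Pulling back along $\psi$ gives
$$\varepsilon_0:W\otimes\mathcal M^{-r}\twoheadrightarrow\mathcal O,\qquad J_0:\Lambda^d(W\otimes\mathcal M^{-r})\to\mathcal M^{-1},$$
with class $\eta_0=\psi^*\eta_{X_0}$.

At the generic point, $g$ identifies these two sets of data. Thus there is a rational section $\tau$ of $\mathcal M\otimes\mathcal L^{-p}$ such that $\gamma_0=g\otimes\tau^r$ satisfies
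$$\varepsilon'\gamma_0=\varepsilon_0,\qquad J'\circ\Lambda^d\gamma_0=\tau J_0 .\tag{4.1}$$

We first bound the poles of $\tau$. Regard $\varepsilon'$ and $\varepsilon_0$ as surjections $\mathcal V'\to\mathcal L^{pr}$ and $W\otimes\mathcal O\to\mathcal M^r$. The first identity in (4.1) gives
$$h\tau^r\varepsilon'=\varepsilon_0\circ(hg^{-1}),\qquad h\tau^{-r}\varepsilon_0=\varepsilon'\circ(hg).$$
So $h\tau^{r}$ and $h\tau^{-r}$ are regular. Since $Z'$ is normal, $h\tau$ and $h\tau^{-1}$ are regular as well. They give nonzero maps $\mathcal L^{p-c}\to\mathcal M\to\mathcal L^{p+c}$. Therefore
$$0<(p-c)^n(\mathcal L^n)\leq(\mathcal M^n)\leq(p+c)^n(\mathcal L^n).\tag{4.2}$$
In particular, $\psi$ is surjective and generically finite.

Next we compare the two classes. The map $\gamma=h^2\gamma_0=(hg)\otimes(h\tau^r)$ is regular. By (4.1), it satisfies $\varepsilon'\gamma=h^2\varepsilon_0$ and $J'\circ\Lambda^d\gamma=uJ_0$, where $u=h^{2d}\tau$ is regular. Lemma 3.5 gives
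$$u\,\eta_0=h^{2d}\,\eta'\quad\text{in }H^n(Z',\mathcal L^{-(p-2dc)}).$$
We apply Lemma 3.4 to both sides. Using (4.2), we get
$$\limsup_e|\lambda_e(\eta')-\lambda_e(\eta_0)|\leq\left(1-\Big(\frac{p-2dc}{p}\Big)^n\right)+\left(1-\Big(\frac{p-2dc}{p+c}\Big)^n\right)\leq\frac{n(4d+1)c}{p}.$$

Finally, $\lambda_e(\eta')-\lambda_e(\eta_\phi)\to0$ by Lemma 3.3. Also $\lambda_e(\eta_0)\to\sigma_{\mathfrak p}(X_0,\Delta_0)$, by Lemma 3.3, Lemma 3.6 and Proposition 3.2. ∎

**Theorem 4.5.** *Let $(X,\Delta)$ be a twisted cover of $(X_0,\Delta_0)$. On a suitable model, there is a constant $C$ such that*
$$|\sigma_{\mathfrak p}(X,\Delta)-\sigma_{\mathfrak p}(X_0,\Delta_0)|\leq C/p\qquad\text{for every }\mathfrak p.$$

*Proof.* By Lemma 4.2, we have $\eta_\phi=b\,\pi^*\eta_X$ for some $b\in\mathbb C$. We may assume that this identity holds over $S$.

If $b=0$, Proposition 4.4 gives $\sigma_{\mathfrak p}(X_0,\Delta_0)\leq C/p$. This is impossible, because the cone over $(X_0,\Delta_0)$ is klt, and the F-signatures of the reductions of a klt pair have positive lower limit [TT, Corollary B]. For $X_0=\mathbb P^n$ and $\Delta_0=0$ that reference is not needed, since $\sigma_{\mathfrak p}=d^{-d}$.

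We may therefore assume that $b$ is a unit of $A$. Then $\lambda_e(\eta_{\phi,\mathfrak p})\to\sigma_{\mathfrak p}(X,\Delta)$ by Lemma 3.3 and Proposition 3.2, and Proposition 4.4 concludes the proof. ∎

The degree valuation of the cone has normalized volume $N^n/r$. It minimizes the normalized volume exactly when $(X,\Delta)$ is K-semistable [LLX, Theorem 4.2]. Hence
$$\theta\leq\frac{N^n}{r\,d^d},\quad\text{with equality if and only if }(X,\Delta)\text{ is K-semistable}.\tag{4.3}$$

**Corollary 4.6.** *Let $(X,\Delta)$ be a twisted cover of $(X_0,\Delta_0)$, and use a model as in Theorem 4.5.*

1. *The limit F-signature exists for the cone over $(X,\Delta)$ if and only if it exists for the cone over $(X_0,\Delta_0)$.*
2. *If $(X_0,\Delta_0)$ is K-semistable and its cone satisfies Zhuang's inequality, then so does the cone over $(X,\Delta)$.*

*Proof.* Part (1) is immediate. In (2), the hypothesis and (4.3) give $\liminf\sigma_{\mathfrak p}(X_0,\Delta_0)\geq d^{-d}$. The same bound then holds for $(X,\Delta)$, and we apply (4.3) again. ∎

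## 5. F-signature of flat cones

Let $(X,\Delta)$ be a complex log Fano pair, and let $Y=\operatorname{Spec}R$ be its cone, with boundary $B$ and vertex $o$.

**Definition 5.1.** The cone is *flat* if there are a dense Zariski open subset $U$ of the smooth locus of $X\smallsetminus\operatorname{Supp}\Delta$, and a multivalued holomorphic map $y=(y_0,\dots,y_n)$ from the preimage of $U$ in $Y\smallsetminus\{o\}$ to $\mathbb C^d$, with the following properties.

- **(F1)** The map $y$ is homogeneous of some degree $a>0$, and its monodromy is unitary.
- **(F2)** The induced representation $\pi_1(U)\to\mathrm{PU}(d)$ has finite order around each boundary divisor of some simple normal crossings compactification $\overline U$ of $U$ that dominates $X$.
- **(F3)** Some tensor power $(dy_0\wedge\dots\wedge dy_n)^{\otimes\nu}$ is the restriction of a generator of $\mathcal O_Y(\nu(K_Y+B))$.
- **(F4)** On the link of $Y$, the function $|y|$ is bounded above and below by positive constants.

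Thus $\sum|dy_i|^2$ is a flat Kähler cone metric, with cone angles prescribed by $B$.

**Proposition 5.2.** *If the cone is flat, then $(X,\Delta)$ is a twisted cover of $(\mathbb P^n,0)$.*

*Proof.* By Kawamata's covering lemma [KMM, Theorem 1-1-1], there is a smooth finite Galois cover $Z\to\overline U$ whose ramification indices along the boundary are divisible by the orders in (F2). Let $\Gamma$ be its Galois group, and let $\pi:Z\to X$ be the induced map.

The flat $\mathrm{PGl}(d)$-bundle on $U$ defined by the monodromy pulls back to a bundle with trivial local monodromy. So it extends to a $\Gamma$-equivariant flat bundle $P$ on $Z$. Its holonomy is unitary, hence it is numerically flat. Over the preimage of $U$, the map $[y]$ defines an equivariant section $\phi$ of the associated $\mathbb P^n$-bundle.

We claim that $\phi$ extends to $Z$. On a small polydisc in $Z$, lift $\pi$ to a map $\iota$ into $Y\smallsetminus\{o\}$. The monodromy of $y\circ\iota$ consists of scalars of absolute value one. Near a general point of a boundary component $\{t=0\}$, we can write $y\circ\iota=t^\alpha v$, with $0\leq\alpha<1$ and $v$ single-valued. The upper bound in (F4) makes $v$ holomorphic, and then the lower bound forces $\alpha=0$.

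So $y\circ\iota$ is single-valued and bounded. It extends holomorphically to the polydisc, and by (F4) it vanishes nowhere. This proves the claim. By GAGA, $P$ and $\phi$ are algebraic.

Write $y_i$ again for $y_i\circ\iota$, and set
$$j=\sum_i(-1)^iy_i\,dy_0\wedge\dots\wedge\widehat{dy_i}\wedge\dots\wedge dy_n .$$
Since $y$ has no zeros, $j$ is the image, under the differential of $\phi$, of a local generator of $\mathcal L_\phi^{-1}$.

Under the map $(z,w)\mapsto w\cdot\iota(z)$, with $w\in\mathbb C^*$, the form $dy_0\wedge\dots\wedge dy_n$ pulls back to $a\,w^{ad}\,\frac{dw}{w}\wedge j$. The map $Y\smallsetminus\{o\}\to X$ is a $\mathbb C^*$-bundle, and $B$ is the pullback of $\Delta$. Therefore (F3) says that $j^{\otimes\nu}$ generates $\pi^*\mathcal O_X(\nu(K_X+\Delta))$.

It follows that $\pi$ is adapted, and that the differential of $\phi$ identifies $\mathcal L_\phi^{-1}$ with $\mathcal L_\pi^{-1}$. This identification is $\Gamma$-equivariant. ∎

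**Theorem 5.3.** *If the cone is flat, then on a suitable model*
$$\mathrm s(R_{\mathfrak p},B_{\mathfrak p})=\frac{N^n}{r\,d^d}+O(1/p),\qquad\text{and}\qquad\frac{N^n}{r\,d^d}=\theta .$$

*Proof.* The anticanonical ring of $\mathbb P^n$ is the $d$-th Veronese subring of a polynomial ring. Its F-signature is $1/d$, so $\sigma_{\mathfrak p}(\mathbb P^n,0)=d^{-d}$. The first formula follows from Proposition 5.2 and Theorem 4.5.

The function $|y|^{2/a}$ defines a Hermitian metric on $L^{-1}$ over $U$, and hence one on $L$. By (F4) the latter is bounded. Its curvature is a positive multiple of the pullback of the Fubini–Study form, so it extends over $X$ as a bounded semipositive metric. By (F3), it solves the Kähler–Einstein equation of $(X,\Delta)$. A log Fano pair with such a metric is K-polystable [Be], and the second formula follows from (4.3). ∎

## 6. Examples

Passing to the $k$-th Veronese subring divides the F-signature by $k$ when $p\nmid k$ [CRST]. So the formula $\mathrm s=\sigma_{\mathfrak p}N^n/r$ remains valid for large $p$ when $L\sim_{\mathbb Q}rN$ with $r$ rational. We use this below.

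**Example 6.1** (finite holonomy). Let $\Gamma\subseteq\mathrm{PGl}(d,\mathbb C)$ be finite, let $X=\mathbb P^n/\Gamma$, and let $\Delta$ be the branch divisor. Take $Z=\mathbb P^n$, let $P$ be trivial with $\Gamma$ acting through its inclusion in $G=\mathrm{PGl}(d,\mathbb C)$, and let $\phi$ be the diagonal. This makes $(X,\Delta)$ a twisted cover of $\mathbb P^n$, with $N^n=d^n/|\Gamma|$. Theorem 4.5 recovers, as $p\to\infty$, the factor $1/|\Gamma|$ of [WY].

**Example 6.2** (Lauricella cones). Let $\mu_0,\dots,\mu_d$ be positive rational numbers with sum $|\mu|<1$. On $\mathbb C^d$, with $z_0=0$, consider
$$B=\sum_{i<j}(\mu_i+\mu_j)\{z_i=z_j\},\qquad\int_{z_0}^{z_j}\prod_{i=0}^d(u-z_i)^{-\mu_i}\,du\quad(1\leq j\leq d).$$
These $d$ integrals are homogeneous of degree $1-|\mu|$. Their Jacobian is a constant multiple of $\prod_{i<j}(z_i-z_j)^{-\mu_i-\mu_j}$. Their monodromy preserves a positive definite Hermitian form [CHL], and it is in general infinite. The local monodromies have roots of unity as eigenvalues, so they have finite order. The metric completion is $\mathbb C^d$, with vertex at the origin [dBP], which gives (F4).

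Thus the cone is flat, and its limit F-signature is $(1-|\mu|)^d$. More generally, any flat cone on $\mathbb C^d$ with boundary $\sum t_HH$ supported on a central hyperplane arrangement has limit F-signature $\big(1-\frac1d\sum t_H\big)^d$.

In the Lauricella case, the splitting ideals can be written down. The polynomials in the next proof are in the spirit of the singular vectors of [CE] and of the solutions modulo $p$ of [SV]. The proof does not use Sections 3–5.

**Proposition 6.3.** *Let $m_0,\dots,m_d$ be positive integers with sum $M<p$, set $z_0=0$, and let $f=\prod_{i<j}(z_i-z_j)^{m_i+m_j}$. The pair $\big(\Bbbk[[z_1,\dots,z_d]],\frac1p\operatorname{div}f\big)$ has F-signature function $FS(e)=(1-M/p)^dq^d$ for all $e\geq1$.*

*Proof.* Let $Q(u)=\prod_{i=0}^d(u-z_i)^{m_i}$. For $1\leq j\leq d$, set
$$c_{ij}=\operatorname{Res}_{u=z_i}\frac{du}{Q(u)(u-z_j)},\qquad y_j=\sum_{i=0}^d\operatorname{Res}_{u=z_i}\frac{u^p\,du}{Q(u)(u-z_j)} .$$
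Expanding at infinity shows that $y_j$ is a homogeneous polynomial of degree $p-M$. All poles have order at most $p$, and $u^p=z_i^p+(u-z_i)^p$. Hence $y_j=\sum_{i\geq1}z_i^pc_{ij}$.

For $1\leq k\leq d$, let $P_k(u)$ be the primitive of $m_kQ(u)/(u-z_k)$ of degree $M$ that vanishes at $0$. It exists because $M<p$. For $i\neq k$, the difference $P_k(u)-P_k(z_i)$ vanishes to order $m_i+1$ at $z_i$. Near $z_k$, the difference $P_k(u)-P_k(z_k)$ equals $Q(u)(1+O(u-z_k))$. The sum of the finite residues of $P_k\,du/(Q\cdot(u-z_j))$ is $m_k/M$. Therefore
$$\sum_{i=1}^dP_k(z_i)\,c_{ij}=\frac{m_k}{M}-\delta_{kj}=:E_{kj}.$$
The constant matrix $E$ is invertible, since $\det(-E)=m_0/M$. Let $b$ be the matrix with entries $b_{ki}=P_k(z_i)$. Then $\det b\neq0$, and
$$(z_1^p,\dots,z_d^p)=(y_1,\dots,y_d)\,E^{-1}b .$$

The integral $P_k(z_i)-P_k(z_j)$ is divisible by $(z_i-z_j)^{m_i+m_j}$, as one sees by substituting $u=z_j+v(z_i-z_j)$. So $f$ divides $\det b$. Both are homogeneous of degree $dM$, hence they agree up to a nonzero constant.

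The ideal $(y_1,\dots,y_d)$ contains $\mathfrak m^{[p]}$, so the $y_j$ form a regular sequence. By linkage of complete intersections,
$$\mathfrak m^{[p]}:f=(y_1,\dots,y_d).$$
The coefficients of $\frac1p\operatorname{div}f$ are less than one, so $I_e=\mathfrak m^{[q]}:f^{q/p}$. By flatness of Frobenius, this ideal equals $(y_1,\dots,y_d)^{[q/p]}$, which has colength $(p-M)^d(q/p)^d$. ∎

The F-signature decreases as the boundary increases. Rounding $p\mu_i$ up and down therefore gives a second proof of the value $(1-|\mu|)^d+O(1/p)$, which also covers real weights.

**Example 6.4** (a cone that is not flat). A product of twisted covers is a twisted cover of the product. Let $0<t<2/3$ be rational. On $\mathbb P^1\times\mathbb P^1$, let $\Delta$ consist of three fibres of each ruling, all with coefficient $t$. By Example 6.2 with $d=2$ and $\mu_i=t/2$, this pair is a twisted cover of $(\mathbb P^1\times\mathbb P^1,0)$.

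The quadric cone $xy=zw$ has F-signature $2/3$, so $\sigma_{\mathfrak p}(\mathbb P^1\times\mathbb P^1,0)=1/24$. With the boundary induced by $\Delta$, the same cone has F-signature
$$\frac{(2-3t)^3}{12}+O(1/p).$$
The limit is $9/8$ times the volume density, as it is for $t=0$.

**Example 6.5** (numerical flatness is needed). Let $\delta_1,\delta_2,\delta_3\in(0,1)$ be rational, with $\delta_1>\delta_2+\delta_3$, and put these weights on three points of $\mathbb P^1$. The Schwarz map of the hypergeometric equation with exponent differences $1-\delta_i$ is a crepant multivalued map to $\mathbb P^1$. It provides all the data of Definition 4.1, with $P$ flat, except for numerical flatness. The formula of Theorem 4.5 would give the limit $\big(1-\frac12\sum\delta_i\big)^2$ for the corresponding pair on $\mathbb A^2$.

Let $a_i=\lceil(q-1)\delta_i\rceil$ and $f'=y^{a_2}(x+y)^{a_3}$. Divide $y^q$ by $f'$, as polynomials in $y$, and let $g$ be the quotient. For large $q$, the remainder is divisible by $x^{q-a_1}$. Hence
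$$I_e=(x^q,y^q):x^{a_1}f'=(x^{q-a_1},gf'):f'=(x^{q-a_1},g).$$
In every characteristic, the F-signature is therefore $(1-\delta_1)(1-\delta_2-\delta_3)$, which is strictly smaller.
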